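\documentclass[12pt]{article}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{fullpage}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}

\def\Zee{\mathbb{Z}}
\def\Que{\mathbb{Q}}
\def\Aut{\mathcal{A}}
\def\Ord{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Deciding Isomorphism of Automatic Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An abelian group is automatic if its elements can be written as words in such a way that a finite automaton checks addition. We give an algorithm that decides whether two such groups, specified by their automata, are isomorphic. We also show how to decide whether one of them embeds in the other.
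\end{abstract}

\section{Introduction}

Let $\Sigma$ be a finite alphabet, and let $\#$ be a symbol outside $\Sigma$. A tuple of words over $\Sigma$ can be read as a single word: we write the components one below another, aligned at the left, and pad the shorter ones with $\#$. A relation on words is \textit{regular} if a finite automaton accepts exactly its tuples, read in this way. The following notion goes back to Hodgson \cite{Hodgson} and to Khoussainov and Nerode \cite{KN95}.

\begin{definition}
An \textit{automatic presentation} of an abelian group $G$ consists of a regular language $D \subseteq \Sigma^*$ and a bijection from $D$ to $G$ under which the relation $x+y=z$ is regular. A group with such a presentation is \textit{automatic}.
\end{definition}

For example, binary notation, with a sign and with the least significant digit first, presents $\Zee$. These groups are also called FA-presentable or word-automatic. They need not be finitely generated, and they should not be confused with the automatic groups of Cannon and Thurston. The basic tool for working with them is the following \cite{Hodgson,KN95}.

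\begin{theorem}
A relation on words that is defined by a first-order formula from given regular relations is regular, and an automaton for it can be computed. In particular, first-order sentences about given regular relations are decidable.
\label{fo}
\end{theorem}

Isomorphism is not a first-order property. The \textit{isomorphism problem} for a class of structures asks whether two automatic presentations, given by their automata, present isomorphic members of the class. It is decidable for ordinals \cite{KRS} and for Boolean algebras \cite{KNRS}. It is undecidable for equivalence relations and for linear orders \cite{KLL}, and $\Sigma^1_1$-complete for arbitrary structures \cite{KNRS}. For abelian groups it has, to our knowledge, remained open, even in the torsion-free case. The surveys \cite{KN08,Nies} give the background to this question.

Earlier work on automatic abelian groups provides restrictions and examples. Such a group has finite torsion-free rank \cite{KNRS}. Tsankov \cite{Tsankov} used Freiman's theorem to show that $\Que$ is not automatic. Braun and Str\"ungmann \cite{BS} extended this: a torsion-free automatic abelian group is an extension of a free abelian group of finite rank by a finite direct sum of Pr\"ufer groups $\Zee(p^\infty)$. Nies and Semukhin \cite{NS} constructed indecomposable examples of higher rank. These results do not identify the group defined by a given automaton; there are uncountably many extensions of the above shape already in rank $2$.

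In this paper we settle the problem. The main results are Theorem~\ref{iso} (isomorphism of automatic abelian groups is decidable) and Theorem~\ref{embed} (so is embeddability). Neither places any restriction on the groups.

One step of our proof resembles an idea of Rowland and Shallit \cite{RS}. To study regular languages of fractions that represent only integers, they remove a loop from an accepted word and subtract the two resulting relations. The unknown tail of the word cancels, and what remains confines the denominators to a finite set of primes; this leads to a decision procedure. We use a similar cancellation, together with the periodicity that comes from loops, to reduce an automatic group to data at finitely many primes. There are two new difficulties. First, the letters in an arbitrary presentation have no place values, so there is at first nothing to cancel; Lemma~\ref{digits} supplies place values. Second, the data at the various primes must be compared globally, and here ideal classes intervene (Example~\ref{classes}).

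For the second step, the closest earlier result that we know is due to Bratteli, Jorgensen, Kim, and Roush \cite{BJKR}. They decide isomorphism of stationary dimension groups, which are ordered groups arising as direct limits of a single integer matrix. Our argument uses the algorithm for simultaneous conjugacy of integer matrices \cite{Sarkisyan,GS}. The passage to modules over an endomorphism ring follows Arnold and Lady \cite{AL}, and the search in Lemma~\ref{principal} is modeled on Kneser's method of neighbors \cite{Kneser}.

\section{Representing abelian groups}
\label{rep}

We use two representations. The first is the given one, by words. We identify $G$ with $D$ and write $|x|$ for the length of $x$. By changing at most two words, we may assume that $0$ is the empty word $\epsilon$. Put
$$B_n = \{ x \in G : |x| \leq n \}.$$
We write $x^{<n}$ for the first $n$ letters of the infinite word $x\#\#\#\cdots$, and $x^{\geq n}$ for the rest. A \textit{tail} is an infinite word in which almost all letters are $\#$.

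Fix a DFA $\Aut$, with $s$ states, that accepts the triples $(x,y,z)$ with $x+y=z$, allowing any amount of extra padding. A triple of tails is \textit{accepted from} a state $q$ if all its sufficiently long prefixes lead from $q$ to an accepting state. Let $c \geq s$ also bound the number of states of a DFA for $D$.

In first-order formulas, an integer $n \geq 0$ is coded in unary. The relations ``$|x| \leq n$'', ``$x^{<n}=w$'', and ``the letter of $x$ in position $n$ is $a$'' are then regular. So is the length-lexicographic order, to which the word ``least'' refers when applied to words.

The second representation is for torsion-free groups. It is an effective form of the classical local invariants of Kurosh, Mal'cev, and Derry. For these, and for standard facts about abelian groups, see \cite{Fuchs}.

Let $V$ be a finite-dimensional $\Que$-vector space, given with a basis. For a prime $p$, put $V_p = V \otimes \Que_p$, and for a subgroup $H \subseteq V$ let $H_p$ be its $\Zee_p$-span in $V_p$. A \textit{lattice} in $V$ is a finitely generated subgroup that spans $V$. If $X$ is a lattice, then $V/X \cong \bigoplus_p V_p/X_p$. Hence the subgroups $H \supseteq X$ correspond bijectively to the families of $\Zee_p$-modules $H_p \supseteq X_p$, and
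\begin{equation}
H = \{ x \in V : x \in H_p \text{ for all } p \}.
\label{local}
\end{equation}

\begin{definition}
A \textit{description} of a subgroup $H \subseteq V$ consists of a lattice $X$ in $V$ and subspaces $W_p \subseteq V_p$ such that
$$H_p = W_p + X_p \quad\text{for every prime } p.$$
We require that $W_p = 0$ outside a specified finite set of primes, and that each $W_p$ be specified by a basis whose coordinates are algebraic over $\Que$.
\end{definition}

Since $H_p/W_p$ is a finitely generated $\Zee_p$-module, $W_p$ is the largest $\Que_p$-subspace contained in $H_p$. Thus it depends only on $H$.

A description is a finite object. An algebraic element of $\Que_p$ is specified by its minimal polynomial and a $p$-adic disc, with rational center, containing no other root. Field operations, valuations, and rational approximations are computable for such elements (see, e.g., \cite{Cohen}). We can therefore do linear algebra over the field they form, and compute Smith normal forms over its valuation ring.

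\section{Examples}

The examples below show what an isomorphism test has to detect.

\begin{example}
Binary notation, with the digits on the two sides of the point written on two tracks, presents $\Zee[1/2]$. This group has the description $X = \Zee$, $W_2 = \Que_2$, and $W_p = 0$ for odd $p$. It is also the additive group of the $\Zee[t]$-module $\Zee[t]/(2t-1)$. Its quotient by the subgroup $\Zee$ is the automatic group $\Zee(2^\infty)$.
\end{example}

\begin{example}
The automatic groups $\Zee[1/2] \oplus \Zee[1/3]$ and $\Zee \oplus \Zee[1/6]$ are not isomorphic, because only the second has a nonzero element divisible by all powers of $6$. However, they are torsion-free and have the same numbers $|G/pG|$, so by Szmielew's theorem \cite{Szmielew} they satisfy the same first-order sentences.
\end{example}

\begin{example}
Let $\Ord = \Zee[\sqrt{-5}]$, let $\mathfrak b$ be a nonzero ideal, and let $\theta \in \Ord$ have absolute value greater than $1$. Then $\mathfrak b[1/\theta]$ is automatic. Indeed, its elements are the finite sums $\sum_{n \in \Zee} d_n\theta^n$ with digits in a suitable finite subset of $\mathfrak b$. In a vanishing sum with bounded digits, the carries lie in $\mathfrak b$ and are bounded. So addition can be checked on two tracks, and we can keep the least representation of each element.

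Let $\mathfrak a$ be the nonprincipal ideal $(2,1+\sqrt{-5})$, and compare $\Ord[1/\theta]$ with $\mathfrak a[1/\theta]$. Each embeds in the other.

If $\theta = 3+2\sqrt{-5}$, a prime element of norm $29$, then for both groups $W_{29}$ is the same eigenline of multiplication by $\sqrt{-5}$. A rational linear map preserving this line preserves the conjugate line too, and so is multiplication by an element of $\Que(\sqrt{-5})$. An isomorphism would therefore make $\mathfrak a$ principal, and the groups are not isomorphic.

If $\theta = 2+\sqrt{-5}$, then $(\theta)$ is the square of a nonprincipal prime ideal. Since $\Ord$ has class number $2$, the ring $\Ord[1/\theta]$ is a principal ideal domain, and the groups are isomorphic.
\label{classes}
\end{example}

\section{Basic results}

Here we show how to pass from the first representation of Section~\ref{rep} to the second. We begin with two consequences of the pumping lemma. The first is standard; see \cite{KNRS,Tsankov}.

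\begin{lemma}
\begin{itemize}
\item[(a)] $B_n \pm B_n \subseteq B_{n+c}$ for all $n$.
\item[(b)] There is a constant $C$ such that, for all $n$, the set $\{x^{<n} : x \in G\}$ has at most $C|B_n|$ elements.
\item[(c)] $G$ has finite torsion-free rank.
\end{itemize}
\label{growth}
\end{lemma}

\begin{proof}
(a) Suppose one component of an accepted triple is longer than both others by more than $c$. Removing a loop changes that component alone, which is impossible in a group.

(b) A prefix of a word of $D$ can be completed to a word of $D$ with fewer than $c$ letters. So there are at most $|B_{n+c}|$ words $x^{<n}$. For $n \geq c$, a word of $B_{n+c} \setminus B_n$ consists of a prefix of length $n-c$, which also begins a word of $B_n$, followed by at most $2c$ letters. Hence $|B_{n+c}|/|B_n|$ is bounded.

(c) Let $x_1,\ldots,x_r \in B_n$ be linearly independent. By (a), the $2^{rj}$ sums $\sum a_ix_i$ with $0 \leq a_i < 2^j$ lie in $B_{n+c(j+\lceil \log_2 r\rceil)}$. Letting $j \to \infty$ gives $r \leq c\log_2(|\Sigma|+1)$.
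\end{proof}

\begin{lemma}
Suppose $x+y=z$. Each of the words $x^{<n}$, $y^{<n}$, $z^{<n}$ is determined by the other two, together with the state of $\Aut$ after reading $(x^{<n},y^{<n},z^{<n})$.
\label{cross}
\end{lemma}

\begin{proof}
Suppose $(x^{<n},y^{<n},w)$ leads to the same state. Appending the tails $(x^{\geq n},y^{\geq n},z^{\geq n})$ shows that $wz^{\geq n}$ represents $x+y$. Hence $w=z^{<n}$. The other two cases are the same, by cancellation in $G$.
\end{proof}

The next theorem turns the automata into algebraic data.

\begin{theorem}
From an automatic presentation of an abelian group $G$, one can compute a finite presentation of a $\Zee[t]$-module $M$, and finitely many elements generating a subgroup $\Lambda$ of $M$, such that $G \cong M/\Lambda$ as abelian groups.
\label{module}
\end{theorem}

The subgroup $\Lambda$ need not be a submodule. Two lemmas prepare the proof. The first says that adding a short element can always move the first $n$ letters of a word into a set of bounded size. Its proof is a packing argument like that of Ruzsa's covering lemma \cite{Ruzsa}.

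\begin{lemma}
One can compute an integer $K$ with the following property. For every $n$ there is a list $\Pi$ of $K$ words of length $n$, not necessarily distinct, such that for every $x \in G$ some $h \in G$ satisfies $h^{<n} \in \Pi$ and $x-h \in B_{n+c}$.
\label{split}
\end{lemma}

\begin{proof}
Fix $n$. Define the \textit{type} of $y \in G$ to be the pair formed by $y^{<n}$ and the set of states $q$ such that, for some tail $w$, the triple $(w,\#\#\cdots,y^{\geq n})$ is accepted from $q$. By Lemma~\ref{growth}(b), there are at most $2^sC|B_n|$ types.

We claim that if $y$ and $y'$ have the same type and $a \in B_n$, then
\begin{equation}
(y-a)^{<n} = (y'-a)^{<n}.
\label{sametype}
\end{equation}
Put $z=y-a$, and let $q$ be the state reached on $(z^{<n},a^{<n},y^{<n})$. Then $q$ belongs to the set of states in the type of $y$. So some triple $(w,\#\#\cdots,y'^{\,\geq n})$ is accepted from $q$. This shows that $z^{<n}w$ represents $y'-a$, proving the claim.

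For $x \in G$, let $N(x)$ be the set of types of the elements of $x+B_n$. An element $a \in B_n$ is determined by $a^{<n}$. By Lemma~\ref{cross}, the map $a \mapsto (x+a)^{<n}$ is therefore at most $s$-to-one on $B_n$, and $|N(x)| \geq |B_n|/s$. Choose a maximal family $x_1,\ldots,x_m$ for which the sets $N(x_i)$ are pairwise disjoint. Then $m \leq s2^sC$.

Now let $x \in G$. By maximality, there are $i$ and $a,a' \in B_n$ such that $x+a$ and $x_i+a'$ have the same type. Put $h=x+a-a'$. By (\ref{sametype}) we have $h^{<n}=x_i^{<n}$, and $x-h=a'-a \in B_{n+c}$. Thus every $K \geq s2^sC$ works. For fixed $K$ the required property is a first-order sentence, so a suitable $K$ can be found by trial.
\end{proof}

\begin{lemma}
There are an alphabet $\Delta=\{0,1,\ldots,d\}$, a language $L \subseteq \Delta^*$, and maps $f_n : \Delta \to G$ for $n \geq 0$, with $f_n(0)=0$, such that the function
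$$\val(u_0u_1\cdots u_{m-1}) = \sum_{0 \leq n<m} f_n(u_n)$$
has the following properties.
\begin{itemize}
\item[(a)] $L$ is closed under taking prefixes and under appending $0$, and $\val(L)=G$.
\item[(b)] The language
$$L_+ = \{(u,v,w) \in L^3 : |u|=|v|=|w| \text{ and } \val(u)+\val(v)=\val(w)\}$$
is regular, and a DFA for it can be computed.
\end{itemize}
\label{digits}
\end{lemma}

\begin{proof}
Let $\Pi_n$ be the lexicographically first list that satisfies Lemma~\ref{split} for $n$. Define $h_0(x)=x$, and $h_n(x)=0$ if $|x| \leq n$. In all other cases, let $h_n(x)$ be the least $h$ with $h^{<n} \in \Pi_n$ and $x-h \in B_{n+c}$. Then $x-h_n(x) \in B_{n+c}$ always holds, and for fixed $n$ the word $h_n(x)^{<n}$ takes at most $K+1$ values. Put
$$d_n(x) = h_n(x)-h_{n+1}(x) = (x-h_{n+1}(x))-(x-h_n(x)).$$
The second expression shows that $|d_n(x)| \leq n+2c+1$. The first, with Lemma~\ref{cross}, shows that $d_n(x)^{<n}$ takes at most $s(K+1)^2$ values. Hence the set $F_n=\{d_n(x) : x \in G\}$ has at most
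$$d+1 := s(K+1)^2(|\Sigma|+1)^{2c+1}$$
elements. It contains $d_n(0)=0$.

List $F_n$ in length-lexicographic order as $f_n(0),f_n(1),\ldots$, and set the unused values of $f_n$ equal to $0$. Let $b_n(x)$ be the index of $d_n(x)$ in this list, and define
$$L=\{b_0(x)b_1(x)\cdots b_{n-1}(x)\,0^j : x \in G,\ n,j \geq 0\}.$$
The sum defining $\val$ telescopes:
\begin{equation}
\val(b_0(x)\cdots b_{n-1}(x)\,0^j) = x-h_n(x).
\label{telescope}
\end{equation}
The right side is $x$ when $n \geq |x|$, and (a) follows.

The objects $\Pi_n$, $h_n(x)$, $d_n(x)$, and $F_n$ are first-order definable, with $n$ and $x$ as variables. So is the relation $b_n(x)=a$, for each $a \in \Delta$. By (\ref{telescope}), the relation ``$u \in L$ and $\val(u)=y$'' is definable, and hence so is $L_+$. Theorem~\ref{fo} gives (b).
\end{proof}

With place values available, we can cancel tails (compare \cite{RS}).

\begin{proof}[Proof of Theorem~\ref{module}]
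Take a DFA for $L_+$, and delete all states that do not lie on an accepting path. Its initial state is accepting, since $(\epsilon,\epsilon,\epsilon) \in L_+$. Let $Q_n$ be the set of states reached by inputs of length $n$. Let $\Delta_n$ be the set of digits that occur in labels of transitions leaving $Q_n$. If $u \in L$, then $(u,0^{|u|},u) \in L_+$, so every digit $u_n$ of $u$ lies in $\Delta_n$. In particular, $0 \in \Delta_n$.

Define an abelian group $\Gamma$ as follows. Its \textit{generators of level $n$} are symbols $[n,a]$ for $a \in \Delta_n$, and $\langle n,q\rangle$ for $q \in Q_n$. Its \textit{relations of level $n$} are $[n,0]=0$, the relations $\langle n,q\rangle=0$ for accepting $q \in Q_n$, and
\begin{equation}
\langle n+1,q'\rangle = \langle n,q\rangle+[n,a]+[n,a']-[n,a'']
\label{carry}
\end{equation}
for each transition from $q \in Q_n$ to $q'$ with label $(a,a',a'')$. We show that $\Gamma \cong G$.

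For $q \in Q_n$, choose an input $(u,v,w)$ of length $n$ leading to $q$, and put
$$\gamma_n(q)=\val(u)+\val(v)-\val(w).$$
This does not depend on the choice. To see why, extend two such inputs by the same continuation to words of $L_+$, and subtract the two resulting equations in $G$. The continuation occupies the same positions in both, so its contribution cancels. The assignments $[n,a] \mapsto f_n(a)$ and $\langle n,q\rangle \mapsto \gamma_n(q)$ now respect all the relations, and define a homomorphism $\pi : \Gamma \to G$.

For $u \in L$, put $\Phi(u)=\sum_n [n,u_n]$. Appending $0$ to $u$ does not change $\Phi(u)$. Summing (\ref{carry}) along an accepting path gives
$$\Phi(u)+\Phi(v)=\Phi(w) \quad\text{for all } (u,v,w) \in L_+.$$
Taking $v \in 0^*$, we see that $\Phi(u)$ depends only on $\val(u)$. So $\Phi$ induces a homomorphism $G \to \Gamma$, whose composition with $\pi$ is the identity of $G$.

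This homomorphism is onto. If $a \in \Delta_n$, then $a$ occurs in position $n$ of a word of $L$. By prefix closure, there is $u \in L$ of length $n$ with $ua \in L$, and then $[n,a]=\Phi(ua)-\Phi(u)$. By (\ref{carry}) and induction on $n$, the symbols $\langle n,q\rangle$ are in the image as well. Hence $\Gamma \cong G$.

Finally, $Q_n$ determines $Q_{n+1}$. So we can compute $n_0 \geq 0$ and $e \geq 1$ with $Q_{n+e}=Q_n$ for all $n \geq n_0$. Let $F$ be the free abelian group on all the generators. Let $t$ kill the generators of level less than $n_0$, and raise the level of every other generator by $e$. Then $F$ is a direct sum of finitely many copies of $\Zee[t]/(t)$ and $\Zee[t]$. The subgroup $U$ generated by the relations of level at least $n_0$ is a submodule. It is generated, as a submodule, by the relations of levels $n_0,\ldots,n_0+e-1$. Take $M=F/U$, and let $\Lambda$ be generated by the images of the relations of level less than $n_0$.
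\end{proof}

Next we collect the operations on descriptions that we need.

\begin{lemma}
Let $H \subseteq V$ and $H' \subseteq V'$ be given by descriptions $(X,(W_p))$ and $(X',(W'_p))$.
\begin{itemize}
\item[(a)] For a linear map $f : V \to V'$, it is decidable whether $fH \subseteq H'$. In particular, membership in a described group and equality of described groups are decidable.
\item[(b)] If $f : V \to V'$ is onto, one can compute a description of $fH$. Its subspaces are the $fW_p$.
\item[(c)] Given a lattice $Y$ in $V$ and a linear map $\tau : V \to V$, one can compute a description of $\sum_{n \geq 0}\tau^nY$.
\item[(d)] One can compute the space
$$E(H,H')=\{f \in \Hom_\Que(V,V') : fW_p \subseteq W'_p \text{ for all } p\},$$
and a description of $\Hom(H,H')$ as a subgroup of $E(H,H')$. Its subspaces are
$$I_p=\{f \in E(H,H')_p : fV_p \subseteq W'_p\}.$$
\end{itemize}
\label{ops}
\end{lemma}

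\begin{proof}
(a) By (\ref{local}), we have $fH \subseteq H'$ if and only if $fW_p \subseteq W'_p$ and $fX \subseteq W'_p+X'_p$ for every $p$. Both conditions hold outside a computable finite set of primes. At each remaining prime they can be tested by linear algebra. For membership, take $H=\Zee$.

(b) We have $(fH)_p=fW_p+(fX)_p$.

(c) Let $\chi$ be the characteristic polynomial of $\tau$, and put $Y'=\sum_{0 \leq n<\dim V}\tau^nY$. Factor $\chi=\chi^+\chi^-$ into monic polynomials, where $\chi^+$ contains exactly the roots of $p$-adic absolute value greater than $1$. The factors have algebraic coefficients in $\Que_p$, and $\chi^- \in \Zee_p[t]$. They can be found by search, since Newton polygons recognize them. We have $\chi^+=1$ unless $p$ divides the denominator of a coefficient of $\chi$.

Let $W=\ker\chi^+(\tau) \subseteq V_p$. We claim that the $\Zee_p$-span of $\sum_n\tau^nY$ is $W+Y'_p$. On $V_p/W$ the map $\tau$ is annihilated by $\chi^-$, so $\tau^nY \subseteq W+Y'_p$ for all $n$. Conversely, $\tau$ is invertible on $W$, and $\tau^{-n}w \to 0$ for each $w \in W$. Thus $w \in \tau^nY_p$ for large $n$.

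(d) Write $E=E(H,H')$. It is defined by finitely many linear equations with coefficients in number fields. Expanding these in $\Que$-bases gives rational equations for $E$. Each homomorphism $H \to H'$ extends uniquely to a linear map, which lies in $E$ by the criterion in (a).

Let $P^{(p)}=\{f \in E_p : fH_p \subseteq H'_p\}$. This is the inverse image of $\Hom_{\Zee_p}(H_p/W_p,H'_p/W'_p)$ under the natural map
$$E_p \to \Hom_{\Que_p}(V_p/W_p,V'_p/W'_p),$$
whose kernel is $I_p$. So $P^{(p)}/I_p$ is a finitely generated $\Zee_p$-module, and a Smith normal form gives generators for it.

The set $Y=\{f \in E : fX \subseteq X'\}$ is a computable lattice in $E$, and $Y_p \subseteq P^{(p)}$. If $W_p=0$ and $W'_p=0$, then $Y_p=P^{(p)}$ and $I_p=0$. For each other prime $p$, approximate the generators of $P^{(p)}$ modulo $I_p$, to within $Y_p$, by elements of $\Zee[1/p]Y$. Adjoin these elements to $Y$; this changes no completion except the one at $p$. The resulting lattice $Y'$ satisfies $P^{(p)}=I_p+Y'_p$ for all $p$. By (\ref{local}), the group it describes is $\Hom(H,H')$.
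\end{proof}

\begin{theorem}
Let $G$ be an automatic abelian group with torsion subgroup $T$. Then $G \cong T \oplus G/T$, and $T$ is a direct sum of finitely many Pr\"ufer groups and of cyclic groups of bounded prime-power order. From an automatic presentation of $G$, one can compute
\begin{itemize}
\item[(a)] a description of a group isomorphic to $G/T$;
\item[(b)] the finite list of isomorphism types of these summands of $T$, with their multiplicities in $\{1,2,\ldots,\aleph_0\}$.
\end{itemize}
\label{invariants}
\end{theorem}

\begin{proof}
Write $G \cong M/\Lambda$ as in Theorem~\ref{module}. By Lemma~\ref{growth}(c), the space $M \otimes \Que$ has finite dimension. Put the presentation matrix of $M$ in Smith normal form over $\Que[t]$. This gives
$$M \otimes \Que \cong \bigoplus_i \Que[t]/(g_i)$$
with monic polynomials $g_i$. Let $N$ be a common denominator for the $g_i$, the transformation matrices, and their inverses. Then $M[1/N] \cong \bigoplus_i \Zee[1/N][t]/(g_i)$ is a free $\Zee[1/N]$-module of finite rank, with an explicit basis. Using another Smith normal form, replace $N$ by a multiple so that $M[1/N]/\Lambda[1/N]$ is torsion-free. Every element of $T$ is now killed by a power of $N$.

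Let $M'$ and $\Lambda'$ be the images of $M$ and $\Lambda$ in $M \otimes \Que$. The elements $t^nm$, where $m$ runs over the module generators and $n<\dim(M \otimes \Que)$, generate a lattice $Y$ with $M'=\sum_n t^nY$. The group $G/T$ is isomorphic to the image $H$ of $M'$ in $V=(M \otimes \Que)/\Que\Lambda'$. Parts (c) and (b) of Lemma~\ref{ops} give a description $(X,(W_p))$ of $H$. This proves (a).

The $\Zee$-torsion subgroup of $M$ is a submodule of a Noetherian module, so some integer $m \geq 1$ kills it. Let $T_1$ be its image in $G$. Then
$$T/T_1 \cong (M' \cap \Que\Lambda')/\Lambda'.$$
This group embeds in a finite power of $\Que/\Zee$ and involves only primes dividing $N$. Hence it is the direct sum of a finite group and finitely many Pr\"ufer groups. The same holds for its quotient $mT$. Therefore $m'T$ is a finite sum of Pr\"ufer groups for some $m' \geq 1$.

Divisible subgroups are direct summands, so $T=m'T \oplus T_0$, and $m'T_0=0$. A bounded group is a direct sum of cyclic groups, so $T$ has the stated form. Bounded pure subgroups are also direct summands. Splitting off first $m'T$ and then the remaining torsion gives $G \cong T \oplus H$.

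It remains to prove (b). The index of one first-order definable subgroup of $G$ in another is computable: the least coset representatives form a regular language, whose words we can count. Fix a prime $p$ dividing $N$. We have
$$p^kG/p^{k+1}G \cong p^kT/p^{k+1}T \ \oplus\ H/pH,$$
and $|H/pH|=|H_p/pH_p|=p^{\dim V-\dim W_p}$ is known. So we can search for a $k$ with $p^kT=p^{k+1}T$. Such a $k$ exists, and $p^k$ kills the $p$-part of $T_0$.

Write $G'[p]$ for the subgroup of a group $G'$ killed by $p$. For $j<k$, the multiplicity of $\Zee/p^{j+1}\Zee$ in $T$ is the dimension of $(p^jG)[p]/(p^{j+1}G)[p]$ over $\Zee/p\Zee$. The multiplicity of $\Zee(p^\infty)$ is the dimension of $(p^kG)[p]$. All these subgroups are first-order definable.
\end{proof}

\section{Solvability results}

We come to the main theorem.

\begin{theorem}
There is an algorithm that, given automatic presentations of abelian groups $G$ and $G'$, decides whether $G \cong G'$.
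\label{iso}
\end{theorem}

By Theorem~\ref{invariants}, the remaining task is to compare two described groups. We reduce this to a question about lattices over an order.

Let $A$ be a finite-dimensional semisimple $\Que$-algebra. An \textit{order} in $A$ is a lattice $\Ord$ that is a subring containing $1$. An \textit{$\Ord$-lattice} will mean a lattice $Y$ in $A$ with $Y\Ord \subseteq Y$. Two $\Ord$-lattices $Y$ and $Y'$ are isomorphic as right $\Ord$-modules exactly when $Y'=fY$ for some $f \in A^\times$. We use two published results.

\begin{theorem}[Jordan--Zassenhaus; see {\cite[Thm.\ 26.4]{Reiner}}]
For an order $\Ord$ in a finite-dimensional semisimple $\Que$-algebra, there are only finitely many isomorphism classes of $\Ord$-lattices.
\label{jz}
\end{theorem}

\begin{theorem}[Sarkisyan \cite{Sarkisyan}; Grunewald and Segal \cite{GS}]
There is an algorithm that, given $n \times n$ integer matrices $a_1,\ldots,a_m$ and $b_1,\ldots,b_m$, decides whether some $u \in \GL_n(\Zee)$ satisfies $ua_iu^{-1}=b_i$ for all $i$.
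\label{conj}
\end{theorem}

Applied to the matrices by which a $\Zee$-basis of $\Ord$ acts, Theorem~\ref{conj} decides whether two $\Ord$-lattices are isomorphic. The modules that we meet are usually not lattices, however. The first lemma obtains them from lattices by inverting one central element. For a central unit $z$ of $A$ and a lattice $Y$ with $zY \subseteq Y$, write $Y[1/z]=\bigcup_{n \geq 0}z^{-n}Y$.

\begin{lemma}
Let $R$ be a subring of $A$ containing $1$, and let $P \subseteq A$ be a right $R$-module. Suppose $R$ and $P$ are given by descriptions with the same subspaces $I_p$, and each $I_p$ is a two-sided ideal of $A_p$. Then one can compute an order $\Ord$, a central unit $z$ of $A$ lying in $\Ord$, and an $\Ord$-lattice $Y$, such that
$$R=\Ord[1/z] \quad\text{and}\quad P=Y[1/z].$$
\label{central}
\end{lemma}

\begin{proof}
Any candidate triple $(\Ord,z,Y)$ can be tested by parts (c) and (a) of Lemma~\ref{ops}. So it suffices to prove that a suitable triple exists.

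The center $Z$ of $A$ is a product of number fields; let $\mathfrak o$ be the product of their rings of integers. The algebra $A_p$ is semisimple, with center $\prod_{\mathfrak p \mid p}Z_{\mathfrak p}$. Hence $I_p=e_pA_p$ for a central idempotent $e_p$, which selects a set of primes $\mathfrak p$ of $\mathfrak o$ above $p$. Altogether only finitely many primes are selected. Since class groups are finite, there is $z_0 \in \mathfrak o \cap Z^\times$ divisible by exactly the selected primes.

We claim that some positive power of $z_0$ is a unit of $R$. For all but finitely many $p$, we have $e_p=0$ and $z_0^{\pm1} \in \mathfrak o_p \subseteq R_p$. For each remaining $p$, the element
$$u=(1-e_p)z_0+e_p$$
lies in the profinite group $\mathfrak o_p^\times$, so $u^{\pm k!} \to 1$ as $k \to \infty$. Now $R_p$ is an open subgroup of $A_p$ containing $1$ and $I_p$, and $z_0^{\pm k!}-u^{\pm k!} \in I_p$. Thus $z_0^{\pm k!} \in R_p$ for all large $k$. By (\ref{local}), the claim follows. Let $z$ be such a power.

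For $a \in I_p$ we have $z^na \to 0$. Therefore, for any lattice $X$ with $zX \subseteq X$,
\begin{equation}
(X[1/z])_p \supseteq I_p+X_p.
\label{fill}
\end{equation}
Let $X_R$ and $X_P$ be the lattices in the two given descriptions. Since $z$ is integral over $\Zee$, the group $X=\Zee[z]X_R$ is a lattice. We have $X[1/z] \subseteq R$, and (\ref{fill}) and (\ref{local}) give equality. Put
$$\Ord=\{a \in R : Xa \subseteq X\}.$$
This is an order containing $z$. If $a \in R$, then $Xa$ is a finitely generated subgroup of $X[1/z]$, so $z^na \in \Ord$ for some $n$. Hence $\Ord[1/z]=R$.

Finally, $Y=X_P\Ord$ is an $\Ord$-lattice with $Y[1/z] \subseteq P$. Again (\ref{fill}) and (\ref{local}) give equality.
\end{proof}

\begin{lemma}
Under the hypotheses of Lemma~\ref{central}, one can decide whether $P=fR$ for some $f \in A^\times$, and find such an $f$ when it exists.
\label{principal}
\end{lemma}

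\begin{proof}
Compute $\Ord$, $z$, and $Y$. Call an $\Ord$-lattice $X'$ a \textit{successor} of an $\Ord$-lattice $X$ if $zX \subseteq X' \subseteq X$. Since $X/zX$ is finite, we can list the successors of $X$. Each of them satisfies $X'[1/z]=X[1/z]$. Since $z$ is central, $fX'$ is a successor of $fX$ for every $f \in A^\times$.

Start a list with the single lattice $\Ord$. As long as some member has a successor that is not isomorphic to any member, add that successor. Theorem~\ref{conj} makes each step effective, and Theorem~\ref{jz} shows that the process stops. Every member $X$ of the final list satisfies $X[1/z]=R$. By induction on the length of the chain, every lattice reached from $\Ord$ by a chain of successors is isomorphic to a member.

We claim that $P=fR$ for some $f \in A^\times$ if and only if $Y$ is isomorphic to a member of the list. If $Y=fX$ for a member $X$, then $P=fX[1/z]=fR$, and we can find $f$ by search.

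Conversely, suppose $P=fR$. Then $(f^{-1}Y)[1/z]=\Ord[1/z]$. So there are $j,k \geq 0$ such that $X=z^jf^{-1}Y$ satisfies $z^k\Ord \subseteq X \subseteq \Ord$. The lattices
$$X_i=X+z^i\Ord \qquad (0 \leq i \leq k)$$
satisfy $X_0=\Ord$, $X_k=X$, and $zX_i \subseteq X_{i+1} \subseteq X_i$. Thus $X$, and hence $Y$, is isomorphic to a member.
\end{proof}

\begin{lemma}
It is decidable whether two groups $H \subseteq V$ and $H' \subseteq V'$, given by descriptions, are isomorphic.
\label{tf}
\end{lemma}

\begin{proof}
An isomorphism extends to an invertible element of $E(H,H')$ that takes each $W_p$ onto $W'_p$. The algorithm has four steps.

\medskip
1. If $\dim V \neq \dim V'$, or $\dim W_p \neq \dim W'_p$ for some $p$, answer ``no''. If $V=V'=0$, answer ``yes''. Otherwise compute $E(H,H')$, on which the determinant is a polynomial function. If this polynomial is zero, answer ``no''. If not, find an invertible $f_0 \in E(H,H')$ and replace $H'$ by $f_0^{-1}H'$. Now $V=V'$ and $W_p=W'_p$ for all $p$.

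\medskip
2. The space $E=E(H,H')=E(H,H)$ is now a subalgebra of $\End(V)$. By Lemma~\ref{ops}(d), compute descriptions of the ring $R=\End(H)$ and of the right $R$-module $P=\Hom(H,H')$. Both have the subspaces
$$I_p=\{f \in E_p : fV_p \subseteq W_p\},$$
and $I_p$ is a two-sided ideal of $E_p$.

Compute the radical $J$ of $E$, which in characteristic zero is
$$J=\{f \in E : \tr(fg)=0 \text{ for all } g \in E\}.$$
It is nilpotent, and $A=E/J$ is semisimple. Denote images in $A$ by a bar. Lemma~\ref{ops}(b) gives descriptions of $\overline R$ and $\overline P$, and they satisfy the hypotheses of Lemma~\ref{central}.

\medskip
3. By Lemma~\ref{principal}, decide whether $\overline P$ is a left multiple of $\overline R$ by a unit of $A$. If not, answer ``no''. If so, that unit belongs to $\overline P$. Search for a preimage $f \in P$ of it, so that $\overline P=\overline f\,\overline R$.

\medskip
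4. Using Lemma~\ref{ops}(a), test whether $f$ is invertible and $f^{-1}H' \subseteq H$. If so, answer ``yes''; otherwise answer ``no''.

\medskip
A positive answer is correct, because $f$ is then an isomorphism. Conversely, suppose the groups are isomorphic. Then step 1 does not reject. Let $g : H \to H'$ be an isomorphism, for the group $H'$ obtained in that step. We have $P=gR$, so step 3 does not reject either.

Write the map $f$ found in step 3 as $f=g\rho$, with $\rho \in R$. From $\overline f\,\overline R=\overline P=\overline g\,\overline R$ we get $\overline\rho\,\overline R=\overline R$. Hence there is $\sigma \in R$ with $\rho\sigma=1-\nu$, where $\nu \in R \cap J$. As $\nu$ is nilpotent, $1-\nu$ is a unit of $R$. So $\rho$ has a right inverse in $R$, which is a two-sided inverse because $V$ has finite dimension. Thus $f=g\rho$ is an isomorphism, and step 4 answers ``yes''.
\end{proof}

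\begin{proof}[Proof of Theorem~\ref{iso}]
Let $T$ and $T'$ be the torsion subgroups of $G$ and $G'$. By the splitting in Theorem~\ref{invariants}, we have $G \cong G'$ if and only if $T \cong T'$ and $G/T \cong G'/T'$. The first condition holds exactly when the multiplicities in Theorem~\ref{invariants}(b) agree, since the last paragraph of that proof expresses them as isomorphism invariants. The second is decided by Theorem~\ref{invariants}(a) and Lemma~\ref{tf}.
\end{proof}

Embeddability is easier, because no ideal classes are involved.

\begin{theorem}
There is an algorithm that, given automatic presentations of abelian groups $G$ and $G'$, decides whether $G$ is isomorphic to a subgroup of $G'$.
\label{embed}
\end{theorem}

\begin{proof}
An embedding $G \to G'$ induces embeddings $T \to T'$ and $G/T \to G'/T'$. By Theorem~\ref{invariants}, two such embeddings conversely give an embedding of $G$.

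Let $H$ and $H'$ be described groups isomorphic to the two quotients. By Lemma~\ref{ops}(d), every element of $E(H,H')$ has a nonzero multiple in $\Hom(H,H')$. So $H$ embeds in $H'$ if and only if $E(H,H')$ contains an injective map. We decide this by computing the minors of a generic element.

If $T$ embeds in $T'$, then
\begin{equation}
\dim\,(p^jT)[p] \leq \dim\,(p^jT')[p] \quad\text{for all primes } p \text{ and all } j \geq 0.
\label{count}
\end{equation}
Each side counts the $p$-primary summands of order greater than $p^j$, including the Pr\"ufer summands. Conversely, assume (\ref{count}). For each $p$, assign to the summands of $T$ distinct summands of $T'$ of at least the same order, working down from the largest order. This is possible by (\ref{count}) while the count for $T'$ is finite. Once that count is infinite, there is room for all the countably many summands that remain. So $T$ embeds in $T'$. Finally, (\ref{count}) can be checked from the finite data in Theorem~\ref{invariants}(b).
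\end{proof}

\section{Open problems}

The algorithm for Theorem~\ref{iso} contains searches whose termination we have proved without estimating their length. We therefore obtain no complexity bound. We leave this and two related questions open.

\begin{enumerate}
\item Can isomorphism of automatic abelian groups be decided in elementary time?

\item Is it decidable whether a torsion-free automatic abelian group is indecomposable? In the notation of Lemma~\ref{tf}, this asks whether $\overline R$ has an idempotent other than $0$ and $1$.

\item Is isomorphism decidable for abelian groups presented by tree automata? Such groups can have infinite rank, and the counting in Lemma~\ref{split} does not apply to them.
\end{enumerate}

\end{document}
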